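\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Si}{\mathfrak{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\V}{\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\DIGp}{\Sigma_p}
\newcommand{\INT}{\mathcal{I}}

\title[Integral torsion and the top cross effect]{Integral torsion of strict
polynomial functors and the top cross effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Touz\'e's theorem on the degree and the integral
torsion of $p$-primary strict polynomial functors. One binomial relation on the
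top cross effect restricts the possible degrees and shows that multiplication
by $p$ lowers the degree. The torsion bound then follows by counting.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem on which Touz\'e \cite{T}
bases his control of integral torsion in homology.

The model for that theorem is the stable homology of Eilenberg--Mac Lane spaces.
Cartan's calculations \cite{Cartan} show that, in positive degrees, its
$p$-primary torsion is killed by $p$. Dold and Puppe \cite[Section 10]{DP}
accounted for this without calculating the groups. Touz\'e derived it from a
general property of strict polynomial functors, which he also applied to Taylor
towers, derived functors, functor homology and reductive groups.

To state this property, fix a commutative ring $R$, a prime $p$ and a positive
integer $s$. Two numbers are compared, whose definitions are recalled in section
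\ref{sec-2}.
\begin{itemize}
\item The \emph{weight} $s$ of a homogeneous strict polynomial functor $F$ over
$R$. We write $\P_{s,R}$ for the category of these functors.
\item The Eilenberg--Mac Lane \emph{degree} $\deg(F)$, which is the order of the
last nonzero cross effect of $F$. We call this one the \emph{top cross effect}.
\end{itemize}
Call $F$ \emph{$p$-primary} if every element of every value of $F$ is killed by
a power of $p$. Write $\DIGp(s)$ for the sum of the digits of $s$ in base $p$.
This sum is congruent to $s$ modulo $p-1$, and we put
$$\INT(p,s)=\{\,\DIGp(s),\ \DIGp(s)+(p-1),\ \DIGp(s)+2(p-1),\ \dots,\ s\,\}\;.$$

\begin{theorem}[{Touz\'e \cite[Theorem 1.2]{T}}]\label{thm-main}
Suppose that $F\in\P_{s,R}$ is nonzero and $p$-primary, and put $d=\deg(F)$.
\begin{enumerate}
\item We have $d\in\INT(p,s)$.
\item If $d<s$, then all the values of $F$ are killed by $p^r$, where
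$r=\big\lceil\frac{d+1-\DIGp(s)}{p-1}\big\rceil$.
\end{enumerate}
\end{theorem}

In \cite{T} the two assertions have separate proofs. For the first, the additive
strict polynomial functors are classified in terms of Frobenius twists, and
cross effects are lifted to categories of strict polynomial multifunctors. For
the second, a universal quotient of a divided power functor is introduced, and
the greatest common divisor of a family of multinomial coefficients is computed
from the theorems of Kummer and Legendre.

The proof below works directly from the definitions and needs none of this. It
has two steps.
\begin{enumerate}
\item[(A)] A binomial relation on the top cross effect shows that $s$ is a sum
of $d$ powers of $p$, which gives the first assertion. When $d<s$, the same
relation shows that $p$ kills the top cross effect.
\item[(B)] Consequently the degrees of $F, pF, p^2F,\dots$ decrease strictly
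until the functor vanishes, and they all lie in $\INT(p,s)$. The second
assertion follows, because $r$ is just the number of elements of $\INT(p,s)$
that are at most $d$.
\end{enumerate}

The ingredients have precedents. The idea of reading powers of $p$ off the
weights of the top cross effect is Touz\'e's \cite[Section 3.2]{T}, and lemma
\ref{lm-cross} is close to his description of the degree by weights in
\cite[Appendix A]{T}. Identity \eqref{eq-split} is the usual product rule for
divided powers. It is an instance of the relation $f_*f^*=\deg f$ of Ekedahl and
Salomonsson \cite{ES}, who also show that $p$-locally one can restrict attention
to multiplicities which are powers of $p$. Lemma \ref{lm-binom} is classical,
compare \cite[Hilfssatz 10.10]{DP}. Finally, step (B) has a counterpart for
polynomial maps on $\Fp$-vector spaces, whose degree also drops under
multiplication by $p$; see Tao and Ziegler \cite[Lemma 1.7(v),(vi)]{TZ}. Our
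contribution is to get both assertions of theorem \ref{thm-main} from the one
relation, the second as a consequence of the first. No result of the papers just
cited is used in the proof.

\section{Background}\label{sec-2}

Here we fix the definitions and express cross effects in terms of weight
spaces. Let $\V_R$ be the category of finitely generated projective $R$-modules.

\subsection{Polynomial functors}
Let $F$ be a functor from $\V_R$ to $R$-modules. For
$M=M_1\oplus\dots\oplus M_n$, let $\pi_i:M\to M$ be zero on $M_i$ and the
identity on the other summands. The $n$-th \emph{cross effect} of $F$ \cite{EML}
is
$$\Cr_nF(M_1,\dots,M_n)=\bigcap_{i=1}^n\ker F(\pi_i)\;\subset\; F(M)\;.$$
This is the standard closed form of the inductive definition used in \cite{T},
in which $\Cr_{n+1}F(M_1,\dots,M_{n+1})$ is a summand of
$\Cr_nF(M_1\oplus M_2,M_3,\dots,M_{n+1})$. So once a cross effect vanishes
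identically, all the later ones do. The functor has \emph{degree} $d\ge 1$ if
$\Cr_dF\ne0$ and $\Cr_{d+1}F=0$, and the zero functor has degree $-\infty$.

\subsection{Strict polynomial functors}
The category $\Gamma^s\V_R$ has the objects of $\V_R$, and a morphism from $M$
to $N$ in it is a $\Si_s$-equivariant $R$-linear map
$M^{\otimes s}\to N^{\otimes s}$. An object of $\P_{s,R}$ is an $R$-linear
functor $F$ from $\Gamma^s\V_R$ to $R$-modules. This is the form given in
\cite{T} to the definition of Friedlander and Suslin \cite{FS}. The cross
effects and the degree of $F$ are those of the ordinary functor which sends a
linear map $f$ to $F(f^{\otimes s})$. For an integer $k$, the submodules
$kF(M)\subset F(M)$ form a subfunctor $kF\in\P_{s,R}$.

Let $\Lambda(n,s)$ be the set of $n$-tuples of nonnegative integers with sum
$s$. Call a tuple \emph{positive} if none of its entries is zero. If
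$M=M_1\oplus\dots\oplus M_n$, then $M^{\otimes s}$ is the direct sum of the
modules
$$M_w=M_{w_1}\otimes\dots\otimes M_{w_s}\;,\qquad w\in\{1,\dots,n\}^s\;.$$
The word $w$ has \emph{content} $\lambda\in\Lambda(n,s)$ if each letter $i$
occurs $\lambda_i$ times in it. Let $e_\lambda$ be the projection of
$M^{\otimes s}$ onto the sum of the $M_w$ of content $\lambda$. Permutations
preserve content, so $e_\lambda$ is an endomorphism of $M$ in $\Gamma^s\V_R$.
The \emph{weight space} $F_\lambda=F_\lambda(M_1,\dots,M_n)$ is the image of
$F(e_\lambda)$.

\begin{lemma}\label{lm-cross}
For $F\in\P_{s,R}$, the module $\Cr_nF(M_1,\dots,M_n)$ is the direct sum of the
$F_\lambda$ with $\lambda\in\Lambda(n,s)$ positive.
\end{lemma}
\begin{proof}
The $e_\lambda$ are orthogonal idempotents whose sum is the identity, and
$\pi_i^{\otimes s}=\sum_{\lambda_i=0}e_\lambda$. Since $F$ is linear,
$F(M)=\bigoplus_\lambda F_\lambda$, and the kernel of $F(\pi_i^{\otimes s})$ is
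the sum of the $F_\lambda$ with $\lambda_i>0$. Now intersect over $i$.
\end{proof}

In particular $\Cr_1F=F$ and $\Cr_{s+1}F=0$, so $1\le\deg(F)\le s$ whenever
$F\neq0$. Also $(kF)_\lambda=kF_\lambda$, so $\Cr_n(kF)=k\,\Cr_nF$.

\section{Degree and torsion from the top cross effect}\label{sec-3}

\subsection{The top cross effect}
This section carries out step (A). The point is that an entry of a weight can be
split in two and merged again, at the cost of a binomial coefficient.

\begin{lemma}\label{lm-split}
Let $F\in\P_{s,R}$ have degree $d$, and let $\lambda\in\Lambda(d,s)$ be
positive. Then $\binom{\lambda_i}{a}F_\lambda(M_1,\dots,M_d)=0$ whenever
$0<a<\lambda_i$.
\end{lemma}
\begin{proof}
Put $M=M_1\oplus\dots\oplus M_d$, and form $M'=M\oplus M_i$ by appending a second
copy of $M_i$ as summand number $d+1$. Let $\Delta:M\to M'$ repeat the $i$-th
coordinate, and let $\nabla:M'\to M$ add the last coordinate to the $i$-th one.
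With $\mu=(\lambda_1,\dots,\lambda_i-a,\dots,\lambda_d,a)$ we have
\begin{equation}\label{eq-split}
\nabla^{\otimes s}\circ e_\mu\circ\Delta^{\otimes s}
=\binom{\lambda_i}{a}\,e_\lambda\;.
\end{equation}
Indeed, if $z\in M_w$ is a pure tensor, then $\Delta^{\otimes s}(z)$ has one term
for each way of moving some of the $M_i$-factors of $z$ to the second copy. Such
a term survives $e_\mu$ exactly when $w$ has content $\lambda$ and $a$ factors
were moved, and $\nabla^{\otimes s}$ sends each term back to $z$.

The tuple $\mu$ is positive with $d+1$ entries, and $\Cr_{d+1}F=0$. Hence
$F(e_\mu)=0$ by lemma \ref{lm-cross}. Applying $F$ to \eqref{eq-split} gives the
result.
\end{proof}

\begin{lemma}\label{lm-binom}
Let $m\ge2$ and $j\ge1$. If $p^j$ divides $\binom{m}{a}$ for all $0<a<m$, then
$j=1$ and $m$ is a power of $p$.
\end{lemma}
\begin{proof}
The hypothesis says that $(1+t)^m=1+t^m$ in $(\Z/p^j)[t]$. By induction,
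$k^m\equiv k \pmod{p^j}$ for all $k\ge1$. Thus $p^j$ divides $p(p^{m-1}-1)$, so
$j=1$. Next write $m=qu$, with $q$ a power of $p$ and $u$ prime to $p$. In
$\Fp[t]$ we get $1+t^m=(1+t^q)^u=1+ut^q+\cdots$, so $m=q$.
\end{proof}

\begin{proposition}\label{prop-top}
Let $F\in\P_{s,R}$ be a nonzero $p$-primary functor of degree $d$.
\begin{enumerate}
\item[(a)] The weight $s$ is a sum of $d$ powers of $p$, where $p^0=1$ is allowed.
\item[(b)] If $d<s$, then $\deg(pF)<d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider any nonzero $x\in F_\lambda(M_1,\dots,M_d)$ with
$\lambda\in\Lambda(d,s)$ positive. Such elements exist by lemma \ref{lm-cross}.
Let $p^j$ be the order of $x$. If $\lambda_i\ge2$, then lemma \ref{lm-split}
allows us to apply lemma \ref{lm-binom} with $m=\lambda_i$, so $\lambda_i$ is a
power of $p$ and $px=0$. As $s=\lambda_1+\dots+\lambda_d$, this proves (a).

If $d<s$, every $\lambda\in\Lambda(d,s)$ has an entry at least $2$, so $px=0$
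for all such $x$. By lemma \ref{lm-cross}, $\Cr_d(pF)=p\,\Cr_dF=0$, which is (b).
\end{proof}

\subsection{Degree and integral torsion}
It remains to count.

\begin{proof}[Proof of theorem \ref{thm-main}]
(1) Write $s$ as a sum of $d$ powers of $p$, by proposition \ref{prop-top}(a). As
long as some power occurs at least $p$ times, replace $p$ copies of it by the
next power. Each replacement lowers the number of terms by $p-1$, and the process
ends at the expansion of $s$ in base $p$. So $d=\DIGp(s)+c(p-1)$ for some integer
$c\ge0$. Since $d\le s$, we have $d\in\INT(p,s)$.

(2) We have $r=\lceil c+\frac{1}{p-1}\rceil=c+1$, so exactly $r$ elements of
$\INT(p,s)$ are at most $d$. If $p^rF$ were nonzero, repeated use of proposition
\ref{prop-top}(b) would give
$$s>d=\deg(F)>\deg(pF)>\dots>\deg(p^rF)\;.$$
By (1), these $r+1$ degrees would all belong to $\INT(p,s)$, a contradiction.
Hence $p^rF=0$.
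\end{proof}

\subsection{Complements}
The following observations are not needed for the theorem.

\begin{remark}
The applications in \cite{T} also use the fact that any $F\in\P_{s,R}$ of degree
$d<s$ has torsion values \cite[Proposition 1.1]{T}. This comes out of the same
argument. For $F\ne0$, lemma \ref{lm-split} with $a=1$ shows that $s!$ kills
$\Cr_dF$. So $\deg(s!\,F)<d$, and by iteration $(s!)^dF=0$.
\end{remark}

\begin{example}
The proof shows that $\deg(pF)\le\deg(F)-(p-1)$ for every $p$-primary $F$ of
degree less than $s$. This cannot be improved. Take $R=\Z$ and $s\ge p$, and let
$C(M)$ be the cokernel of the norm map
$M^{\otimes s}\to(M^{\otimes s})^{\Si_s}$; this is the functor $C_{s,s}$ of
\cite[Section 3.3]{T}. The group $\Si_s$ permutes the words of content
$(1,\dots,1)$ freely, so the invariants of that content are norms, and
$\deg(C)<s$. Let $F$ be the $p$-primary part of $C$. Since $C(\Z)=\Z/s!$,
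Legendre's formula gives $F(\Z)=\Z/p^v$ with $v=\frac{s-\DIGp(s)}{p-1}$. The
degrees of $F,pF,\dots,p^{v-1}F$ are therefore $v$ distinct elements of
$\INT(p,s)\setminus\{s\}$, a set with exactly $v$ elements. Hence
$$\deg(p^kF)=s-(k+1)(p-1)\qquad\text{for }0\le k<v\;.$$
For $p^kF$, theorem \ref{thm-main} gives the bound $p^{v-k}$, which is the order
of the cyclic group $p^kF(\Z)$. So the bound is attained in every degree of
$\INT(p,s)\setminus\{s\}$.
\end{example}

\end{document}
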